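\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OO}{O}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}

\title[The Faber--Krahn position and Anderson's inequality]
{The Faber--Krahn position of convex bodies and Anderson's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faifman and Polterovich proved that the first Dirichlet eigenvalue of a convex
body $K$ is log-convex under positive definite linear deformations, and deduced
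that the Faber--Krahn position is unique. We give a short proof of their theorem,
including strictness. Up to an isometry, $Q^{-1}K\times QK$ is a shear of a body
with centrally symmetric fibers. By Anderson's inequality, undoing the shear
cannot increase the eigenvalue, and Fubini's theorem bounds the new eigenvalue
from below. The argument treats all convex bodies at once, uses neither the
B-theorem nor perturbation theory, and gives an explicit remainder term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Throughout, $K\subset\R^n$ is a convex body, meaning that it is compact and convex
and has interior points. The lowest eigenvalue of $-\Delta$ in $\intt K$ with
Dirichlet boundary condition is written $\lambda_1(K)$.

Gaussian inequalities give information on $\lambda_1$ through Brownian motion. Let
$\Omega\subset\R^d$ be a convex body with $0\in\intt\Omega$, and let $W_t$ be a
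standard Brownian motion in $\R^d$ with $W_0=0$. Kac's formula \cite{Kac}, see also
\cite[Section 3.1]{Sznitman}, states that
\begin{equation}\label{eq:kac}
 \lambda_1(\Omega)=-\lim_{T\to\infty}\frac2T
 \log\PP\big(W_t\in\Omega\ \text{ for all }t\in[0,T]\big).
\end{equation}
(It is usually stated with $\intt\Omega$ in place of $\Omega$. The two versions
agree, because $\intt\Omega\subset\Omega\subset(1+\varepsilon)\intt\Omega$ for all
$\varepsilon>0$.) Sampling the path at finitely many times turns the probability
in \eqref{eq:kac} into the Gaussian measure of a convex set. This method goes back
at least to Brascamp and Lieb \cite{BL75,BL76}.

Faifman and Polterovich \cite{FP} recently applied it to the linear images of a
fixed convex body, and obtained the following result.

\begin{theorem}[Faifman--Polterovich]\label{thm:main}
For every convex body $K\subset\R^n$ and every positive definite matrix $P$, the
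function $f(t)=\lambda_1(P^tK)$ is log-convex on $\R$. It is strictly log-convex
unless $P$ is a multiple of $I_n$. In particular, it is strictly log-convex when
$P\in\SL(n)$ and $P\ne I_n$.
\end{theorem}

For centrally symmetric $K$, they derive log-convexity from the Gaussian B-theorem
\cite{BL75,CFM}. For other bodies the B-theorem is unavailable, and the $L^2$
method of \cite{CFM} leaves an error term involving a barycenter. They control this
term by a spectral approximation theorem for Brownian motion killed at discrete
times, a uniform quasi-stationary estimate, and a discrete version of
\eqref{eq:kac}. Strictness is then obtained from analytic perturbation theory.

\subsection{Main results}

We prove Theorem \ref{thm:main} without any of these tools. Apart from
\eqref{eq:kac} and elementary facts about the Rayleigh quotient, we need only
Anderson's inequality \cite{Anderson}. It says that if $Z$ is a centered Gaussian
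vector in $\R^d$, and $F=-F\subset\R^d$ is closed and convex, then
\begin{equation}\label{eq:anderson}
 \PP(Z+h\in F)\le\PP(Z\in F)\qquad\text{for all }h\in\R^d.
\end{equation}
Indeed, the left hand side is an even log-concave function of $h$.

What we actually prove is a midpoint inequality with a remainder. Here and below,
$\|\cdot\|$ is the operator norm.

\begin{theorem}\label{thm:midpoint}
Let $K\subset\R^n$ be a convex body and let $Q$ be positive definite. Put
\[
 H=\Big(\frac{Q^2+Q^{-2}}2\Big)^{1/2},\qquad
 C=\frac{H+H^{-1}}2,\qquad S=\frac{H-H^{-1}}2 .
\]
Then
\begin{equation}\label{eq:midpoint}
 \frac{\lambda_1(QK)+\lambda_1(Q^{-1}K)}2\ \ge\ \lambda_1(C^{-1}K)\ \ge\
 \lambda_1(K)+\frac{\pi^2\|S\|^2}{\Diam(K)^2}.
\end{equation}
In particular, $\lambda_1(QK)+\lambda_1(Q^{-1}K)>2\lambda_1(K)$ whenever $Q\ne I_n$.
\end{theorem}

Theorem \ref{thm:main} follows by rescaling $Q$. Section \ref{sec:overview}
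describes the idea, its sources, and the application to the Faber--Krahn position.
The proofs are in section \ref{sec:proofs}.

\section{Log-convexity and the Faber--Krahn position}\label{sec:overview}

\subsection{The idea of the proof}

The sum $\lambda_1(Q^{-1}K)+\lambda_1(QK)$ is the first eigenvalue of the product
$Q^{-1}K\times QK$. Whether or not $K$ is symmetric, $K\times K$ is preserved by
the exchange of its factors. Hence its sections parallel to the antidiagonal are
centrally symmetric, and the same is true of the corresponding sections of any
linear image of $K\times K$. We translate these sections of $Q^{-1}K\times QK$ so
that their centers lie in the orthogonal subspace. By \eqref{eq:anderson}, this
does not increase $\lambda_1$. In suitable orthonormal coordinates $(p,q)$, the
resulting body is
\[
 \{(p,q):\ Cp+Sq\in K,\ \ Sp+Cq\in K\}.
\]
Each of its $p$-sections and $q$-sections lies in a translate of $C^{-1}K$, so its
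eigenvalue is at least $2\lambda_1(C^{-1}K)$. Finally, $C^2=I_n+S^2$, which gives
the remainder term.

\subsection{Comparison with earlier work}

The device of taking two copies, rotating, and exploiting the evenness of the
conditional measures comes from Brascamp and Lieb's proof of the B-theorem
\cite{BL75}, reproduced in \cite[Appendix]{CE}. They use it to bound a second
derivative by means of a variance inequality. Here the rotation is adapted to $Q$
and the comparison is global, so nothing is differentiated and no barycenter
appears. For one-dimensional sections, the centering step (Lemma \ref{lem:shear})
is an instance of Steiner symmetrization \cite{PS}. The estimate by sections is a
standard use of Fubini's theorem, and was suggested by the Blachman--Stam inequality
for Fisher information, see \cite{Carlen}. Passing from convexity to log-convexity
by homogeneity is also standard, and is done in \cite{FP} as well.

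Since \cite{FP} appeared, the B-theorem has been extended beyond the symmetric
case. Milman, Nakamura and Tsuji \cite{MNT} prove it under conditions on Gaussian
barycenters, using their forward-reverse Brascamp--Lieb inequality. Ammari
\cite{Ammari} shows that it can fail for centered bodies, and that log-concavity is
recovered by optimizing over translations. We do not use these results, and we know
of no earlier proof of Theorem \ref{thm:main} other than that of \cite{FP}.

\subsection{The Faber--Krahn position}

Following \cite{FP}, $K$ is said to be in \emph{Faber--Krahn position} when
$\lambda_1(K)\le\lambda_1(AK)$ for every $A\in\SL(n)$. The main application of
Theorem \ref{thm:main} in \cite{FP} is the next statement, which settled a question
of Schmuckenschl\"ager. We include its short derivation for completeness.

\begin{corollary}[Faifman--Polterovich]\label{cor:FK}
For every convex body $K\subset\R^n$, the function $A\mapsto\lambda_1(AK)$ attains
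its minimum on $\SL(n)$. Any two minimizers $A_0,A_1$ satisfy
$A_1A_0^{-1}\in\OO(n)$.
\end{corollary}

\section{Log-convexity -- proofs}\label{sec:proofs}

\subsection{Preliminaries}

Let $\cT(K)$ be the set of real $v\in C_c^\infty(\intt K)$ with $\int v^2=1$, so that
$\lambda_1(K)=\inf_{v\in\cT(K)}\int|\nabla v|^2$. Recall that $\lambda_1$ is
invariant under isometries, that $\lambda_1(cK)=c^{-2}\lambda_1(K)$ for $c>0$, and
that $\lambda_1(K\times L)=\lambda_1(K)+\lambda_1(L)$.

For positive definite $P$, a change of variables gives
\begin{equation}\label{eq:pullback}
 \lambda_1(P^{-1}K)=\inf_{v\in\cT(K)}\int|P\nabla v|^2 .
\end{equation}
Thus $\lambda_1(P_1^{-1}K)\le\|P_1P_2^{-1}\|^2\lambda_1(P_2^{-1}K)$ for positive
definite $P_1,P_2$, and so $\lambda_1(PK)$ is continuous in $P$.

Next, let $B$ be a symmetric matrix and $e$ a unit eigenvector with eigenvalue
$\pm\|B\|$. Then $|B\nabla v|\ge\|B\|\,|\partial_ev|$. Every line parallel to $e$
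meets $K$ in an interval of length at most $\Diam(K)$, and Wirtinger's inequality on
these intervals gives
\begin{equation}\label{eq:wirtinger}
 \int|B\nabla v|^2\ge\frac{\pi^2\|B\|^2}{\Diam(K)^2},\qquad v\in\cT(K).
\end{equation}

\subsection{Shearing a body with symmetric fibers}

\begin{lemma}\label{lem:shear}
Let $\Omega\subset\R^n\times\R^n$ be a convex body with $0\in\intt\Omega$, invariant
under $(x,y)\mapsto(x,-y)$. For an $n\times n$ matrix $N$, put
\[
 \Omega_N=\{(x,y):\ (x,y+Nx)\in\Omega\}.
\]
Then $\lambda_1(\Omega_N)\ge\lambda_1(\Omega)$.
\end{lemma}

\begin{proof}
Write a standard Brownian motion in $\R^n\times\R^n$ as $W_t=(X_t,Y_t)$, with $X$ and
$Y$ independent. Fix $T>0$ and $m=2^k$, and let $t_j=jT/m$ for $1\le j\le m$.
Condition on $X$. The set
\[
 F=\{(y_1,\dots,y_m):\ (X_{t_j},y_j)\in\Omega\ \text{ for all }j\}
\]
is then fixed, closed and convex, and $F=-F$. The vector $h=(NX_{t_j})_{j=1}^m$ is
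also fixed, while $Z=(Y_{t_j})_{j=1}^m$ is still a centered Gaussian vector. Applying
\eqref{eq:anderson} and averaging over $X$, we get
\[
 \PP(W_{t_j}\in\Omega_N\ \text{ for all }j)\le\PP(W_{t_j}\in\Omega\ \text{ for all }j).
\]
The paths are continuous and both bodies are closed. Hence, as $k\to\infty$, these
events decrease to the events that $W$ stays in $\Omega_N$, respectively in $\Omega$,
throughout $[0,T]$. The lemma now follows from \eqref{eq:kac}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:midpoint}}

After a translation, $0\in\intt K$. Put $N=\frac12(Q^2-Q^{-2})$. The matrices
$H,C,S,N$ are functions of $Q$, so they are symmetric and commute with $Q$ and with
each other. They satisfy
\[
 H^2\pm N=Q^{\pm2},\qquad C^2=I_n+S^2 .
\]
Define
\[
 \Omega=\Big\{(x,y):\ \frac{Hx+H^{-1}y}{\sqrt2}\in K,\ \
 \frac{Hx-H^{-1}y}{\sqrt2}\in K\Big\}.
\]
This is the image of $K\times K$ under an invertible linear map, and it is invariant
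under $(x,y)\mapsto(x,-y)$. So Lemma \ref{lem:shear} applies to it.

\smallskip
\emph{Step 1: $\Omega_N$ is a product.} Let
\[
 \xi=\tfrac1{\sqrt2}H^{-1}(Qx+Q^{-1}y),\qquad
 \eta=\tfrac1{\sqrt2}H^{-1}(Q^{-1}x-Qy).
\]
The map $(x,y)\mapsto(\xi,\eta)$ is orthogonal, because $Q^2+Q^{-2}=2H^2$. Moreover,
\begin{align*}
 Hx+H^{-1}(y+Nx)&=H^{-1}(Q^2x+y)=\sqrt2\,Q\xi,\\
 Hx-H^{-1}(y+Nx)&=H^{-1}(Q^{-2}x-y)=\sqrt2\,Q^{-1}\eta .
\end{align*}
Thus $\Omega_N$ is isometric to $Q^{-1}K\times QK$, and Lemma \ref{lem:shear} gives
\begin{equation}\label{eq:step1}
 \lambda_1(Q^{-1}K)+\lambda_1(QK)=\lambda_1(\Omega_N)\ge\lambda_1(\Omega).
\end{equation}

\emph{Step 2: the sections of $\Omega$.} In the orthonormal coordinates $(p,q)$ given
by $x=(p+q)/\sqrt2$ and $y=(p-q)/\sqrt2$, we have
\[
 \intt\Omega=\{(p,q):\ Cp+Sq\in\intt K,\ \ Sp+Cq\in\intt K\}.
\]
Let $u\in\cT(\Omega)$. For fixed $q$, the function $u(\cdot,q)$ is compactly
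supported in the interior of $C^{-1}K-C^{-1}Sq$, a translate of $C^{-1}K$. Therefore
\[
 \int|\nabla_pu(p,q)|^2\,dp\ge\lambda_1(C^{-1}K)\int u(p,q)^2\,dp .
\]
Integrating in $q$ gives $\int|\nabla_pu|^2\ge\lambda_1(C^{-1}K)$. Exchanging $p$ and
$q$ gives the same bound for $\int|\nabla_qu|^2$. Adding the two, we obtain
$\lambda_1(\Omega)\ge2\lambda_1(C^{-1}K)$. Together with \eqref{eq:step1}, this is
the first inequality in \eqref{eq:midpoint}.

\smallskip
\emph{Step 3: the remainder.} Since $|C\nabla v|^2=|\nabla v|^2+|S\nabla v|^2$, the
second inequality in \eqref{eq:midpoint} follows from \eqref{eq:pullback} and
\eqref{eq:wirtinger}. Finally,
\[
 2HS=H^2-I_n=\tfrac12(Q-Q^{-1})^2,
\]
so $S=0$ only if $Q=I_n$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

If $P$ is a multiple of $I_n$, then $\log f$ is affine. Assume it is not, and fix
$t\in\R$ and $\delta>0$. For every $c>0$, the matrix $Q=cP^\delta$ differs from $I_n$.
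Theorem \ref{thm:midpoint}, applied to the body $P^tK$, yields
\[
 c^{-2}f(t+\delta)+c^2f(t-\delta)>2f(t).
\]
Choosing $c^4=f(t+\delta)/f(t-\delta)$, we find
\[
 f(t+\delta)\,f(t-\delta)>f(t)^2 .
\]
Thus $\log f$ is strictly midpoint convex. Being continuous, it is convex, and it is
not affine on any interval. Hence it is strictly convex. For the last assertion, note
that the only positive multiple of $I_n$ in $\SL(n)$ is $I_n$. \qed

\subsection{Proof of Corollary \ref{cor:FK}}

By the polar decomposition, it is enough to minimize the continuous function
$\lambda_1(PK)$ over positive definite $P$ with $\det P=1$. By \eqref{eq:pullback} and
\eqref{eq:wirtinger}, $\lambda_1(PK)\ge\pi^2\|P^{-1}\|^2/\Diam(K)^2$. As $\det P=1$,
the sublevel sets are compact, and a minimizer exists.

Given two minimizers $A_0,A_1$, write $A_1A_0^{-1}=UP$ with $U\in\OO(n)$ and
$P\in\SL(n)$ positive definite. Then $t\mapsto\lambda_1(P^tA_0K)$ takes its minimal
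value at both $t=0$ and $t=1$. By Theorem \ref{thm:main}, this forces $P=I_n$. \qed

\section{Discussion and open questions}

\subsection{The size of the remainder}

For $Q=P^\delta$ and $\delta\to0$ we have $\|S\|^2=O(\delta^4)$. This is enough for
strict log-convexity, but it gives no positive lower bound on the second derivative.

\begin{question}
Let $P$ be positive definite and not a multiple of $I_n$. Is the second derivative of
$\log\lambda_1(P^tK)$ positive for every $t$ and every convex body $K$?
\end{question}

\subsection{A proof without Brownian motion}

Probability enters our argument only through Lemma \ref{lem:shear}. For
one-dimensional fibers, that lemma can be proved by rearranging a test function.

\begin{question}
Does Lemma \ref{lem:shear} have a direct variational proof for fibers of any
dimension? Does it hold for the first eigenvalue of the $p$-Laplacian?
\end{question}

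Whether Theorem \ref{thm:main} extends to the $p$-Laplacian is asked in \cite{FP}. A
positive answer above would not by itself settle this, since we also used that the
Dirichlet energy splits over orthogonal subspaces.

\end{document}
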